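\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Eu}{\mathrm{Eu}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{Some Lagrangian cones which are not characteristic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
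We show that the converse of the involutivity theorem fails for the
Bernstein filtration: for every $n\ge 2$ there is an irreducible
Lagrangian cone in $\C^{2n}$ which is not the characteristic variety of
any module over the Weyl algebra $A_n$. For $n=2$ the cone over a smooth
monomial quintic curve is an example. For $n\ge 3$ we also decide which
cones over smooth Legendrian varieties are characteristic. The answer is
purely topological.
\end{abstract}

\tableofcontents

\section{Introduction}

A finitely generated module over the Weyl algebra $A_n$ has a
characteristic variety with respect to the Bernstein filtration. This is
a cone in $\C^{2n}$, and it is involutive \cite{skk}, \cite{gabber}.
Bernstein and Lunts \cite{bl} used the geometry of involutive cones to
construct simple modules. The converse problem asks whether involutivity
is the only restriction:
\begin{quote}
\emph{Is every involutive cone, and in particular every Lagrangian cone,
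the characteristic variety of a module over $A_n$?}
\end{quote}
The closest earlier results that we know are the following.
\begin{enumerate}
\item
Every homogeneous hypersurface is the characteristic variety of a module
$A_n/A_nP$. In particular the answer is positive for $n=1$.
\item
For the filtration by the order of operators the answer is negative.
Coutinho, Holland and Levcovitz \cite{chl} found counterexamples among
the conormal varieties of quasihomogeneous hypersurfaces. The
characteristic variety for one filtration does not determine the one for
the other, so this leaves our problem open.
\item
Regular microdifferential modules along a smooth Lagrangian correspond to
local systems twisted by a square root of the canonical bundle
\cite{kashiwara}, \cite{ds}. Versions of this principle hold for formal
quantisations \cite{bgkp} and for Harish-Chandra modules \cite{vogan}.
\end{enumerate}
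There are two gaps between the results in 3.~and our problem. A module
over $A_n$ may be irregular along its characteristic variety, and a sheaf
of microdifferential modules need not come from a module over $A_n$.

In this article we answer the problem in the negative for every $n\ge 2$
(theorem \ref{theorem_monomial}). The proof is elementary and makes no
assumption on regularity or multiplicity. We then close both gaps for
cones over smooth Legendrian varieties of dimension at least $2$ (theorem
\ref{theorem_criterion}). The statements are in section \ref{results},
after the notation.

\subsection{Notation and definitions}

\subsubsection{Vector space $V$ and algebra $A$}\label{notation_A}

Let $V=\C^{2n}$, with coordinates $z_1,\ldots,z_n,\xi_1,\ldots,\xi_n$ and
symplectic form $\sum d\xi_i\wedge dz_i$. The Hamiltonian vector field of
a function $f$ is
$$
H_f:=\sum_i \left(f_{\xi_i}\frac{\partial}{\partial z_i}
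 - f_{z_i}\frac{\partial}{\partial \xi_i}\right),
$$
and $\{f,h\}:=H_f(h)$.

The Weyl algebra $A=A_n$ is generated by the $z_i$ and the $\partial_i$.
In the \emph{Bernstein filtration} all these generators have degree $1$.
Thus $\gr A=\C[V]$, and $\xi_i$ is the symbol of $\partial_i$. We identify
$V^*$ with the span of the generators. The \emph{symmetrisation}
$f\mapsto f^w$ is the linear map $\C[V]\to A$ which for $\ell\in V^*$
sends $\ell^m$ to the $m$-th power of $\ell$ in $A$. The group
$G:=\mathbf{Sp}(V)$ acts on $A$, preserving the filtration and commuting
with the symmetrisation.

\subsubsection{Lagrangian cones}\label{notation_cones}

A closed cone $\Lambda\subset V$ of pure dimension $n$ is
\emph{Lagrangian} if the symplectic form vanishes on its smooth part. Its
projectivisation $X\subset\PP(V)$ is then called \emph{Legendrian}. We
write $\Lambda^\circ:=\Lambda\setminus\{0\}$. At a smooth point of a
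Lagrangian variety with ideal $I$, the map $f\mapsto H_f$ identifies
$I/I^2$ with the tangent sheaf.

\subsubsection{Characteristic varieties}\label{notation_Ch}

For a finitely generated $A$-module $M$ we choose a good filtration $M_k$
and let $\Ch(M)\subset V$ be the support of $\gr M$. We call a cone
\emph{characteristic} if it equals $\Ch(M)$, as a set, for some $M$. This
property is invariant under $G$.

If $M\ne 0$, then $\dim\Ch(M)\ge n$ by Bernstein's inequality. So an
irreducible Lagrangian cone is characteristic as soon as it contains
$\Ch(M)$ for some $M\neq 0$.

\subsubsection{Cones $\Lambda_d$}\label{notation_Lambda}

For $n=2$ and $d\ge 3$ we set
$$
\Lambda_d:=\Big\{(z_1,z_2,\xi_1,\xi_2)=
\big(s^d,\ st^{d-1},\ (d-2)t^d,\ d\,s^{d-1}t\big)\ \Big|\ s,t\in\C\Big\}.
$$
This is the cone over a smooth rational curve of degree $d$. On it the
form $\xi_1dz_1+\xi_2dz_2$ is the differential of $(d-1)s^dt^d$, so
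$\Lambda_d$ is Lagrangian.

\subsubsection{Condition (S)}\label{notation_S}

For a connected complex manifold $Y$, let $K_Y^\times$ be the canonical
bundle without its zero section. We say that $Y$ \emph{satisfies} (S) if
$\pi_1(K_Y^\times)$ has a non-zero finite dimensional complex
representation in which the generating loop of a fibre acts as $-1$.

\subsection{Main Results}\label{results}

\begin{theo}\label{theorem_monomial}
Let $\Lambda_d$ be as in \S\ref{notation_Lambda} and assume $d\ge 5$.
\begin{itemize}
\item[(a)] The cone $\Lambda_d\subset\C^4$ is not characteristic.
\item[(b)] For $n\ge 3$, the product of $\Lambda_d$ and a Lagrangian
subspace of $\C^{2n-4}$ is not characteristic.
\end{itemize}
Hence all Lagrangian cones in $\C^{2n}$ are characteristic if and only if
$n=1$.
\end{theo}

Thus any operators whose principal symbols cut out $\Lambda_d$ generate
the unit left ideal, whatever their lower order terms are. We prove the
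theorem in section \ref{section_growth}. The idea is to move along the
Hamiltonian flow of a quadric containing $\Lambda_d$. This produces an
entire solution which decays in too many directions.

For $n \ge 3$ and isolated singularities we have a complete answer.

\begin{theo}\label{theorem_criterion}
Let $X\subset\PP(V)$ be a smooth connected Legendrian variety of dimension
at least $2$, and let $\Lambda$ be its cone. Then $\Lambda$ is
characteristic if and only if $\Lambda^\circ$ satisfies \textup{(S)}.
\end{theo}

\begin{cor}\label{corollary_examples}
Let $X$ and $\Lambda$ be as in theorem \ref{theorem_criterion}.
\begin{itemize}
\item[(a)] If $X$ is simply connected, then $\Lambda$ is characteristic if
and only if $K_X\cdot\beta$ is even for every class $\beta\in H_2(X,\Z)$
of degree $0$.
\item[(b)] If $X$ is a Fano manifold of Picard number $1$, then $\Lambda$
is characteristic.
\item[(c)] If $X=\PP^1\times Q^m$ is the Segre product of a line and a
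quadric, with $m\ge 3$, then $\Lambda$ is characteristic if and only if $m$
is even.
\item[(d)] For every $n\ge 3$ there is such an $X\subset\PP^{2n-1}$ whose
cone is not characteristic.
\end{itemize}
\end{cor}

The proofs are in section \ref{section_smooth}. Part (b) applies, for
instance, to the non-homogeneous Legendrian $8$-fold of \cite{quasi}. For
the Legendrian embedding in (c) see \cite{lm}. Its cone is the conormal
variety of a quadratic cone, so this example is of the kind studied for
the order filtration in \cite{chl}.

\subsection{Scope of the results}

The assumption $\dim X\ge 2$ in theorem \ref{theorem_criterion} is
necessary, since $\Lambda_d^\circ$ satisfies (S) (see remark
\ref{remark_curves}). The same threshold appears in the codimension three
extension theorem of Kashiwara and Vilonen \cite{kv}, which we do not use.
We do not classify the characteristic cones in $\C^4$, and we do not treat
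irreducible involutive cones of dimension strictly between $n$ and $2n-1$.

\section{Growth of solutions}\label{section_growth}

We use two classical facts.

\medskip

\emph{Perron's theorem} (see \cite[ch.~IV]{coppel},
\cite[ch.~X]{hartman}). Consider a linear system
$dW/d\tau=(B+C(\tau))W$, where $B$ is constant, $C$ is continuous and
$C(\tau)\to 0$ as $\tau\to\infty$. For each non-zero solution the limit of
$\tau^{-1}\log|W(\tau)|$ exists and is the real part of an eigenvalue of
$B$. The solutions with limit at most $c$, together with $0$, form a
vector space. Its dimension is the number of eigenvalues with real part at
most $c$, counted with multiplicity.

\medskip

\emph{Trigonometric convexity} (see \cite[ch.~I]{levin}). Let $f$ be an
entire function with $|f(\lambda)|\le Ce^{C|\lambda|^2}$, and put
$h(\psi):=\limsup_{R\to\infty}R^{-2}\log|f(Re^{i\psi})|$. If
$\psi_1<\psi_2<\psi_3<\psi_1+\frac{\pi}{2}$, then
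\begin{equation}\label{three_points}
h(\psi_2)\sin 2(\psi_3-\psi_1)\le
h(\psi_1)\sin 2(\psi_3-\psi_2)+h(\psi_3)\sin 2(\psi_2-\psi_1).
\end{equation}
Taking the maximum over the components, we get the same for vector valued
$f$.

\begin{lem}\label{lemma_convex}
Let $h$ be a continuous real function satisfying \eqref{three_points}.
\begin{itemize}
\item[(i)] $h(\psi)+h(\psi+\frac{\pi}{2})\ge 0$ for every $\psi$.
\item[(ii)] If $K>0$ and $h\le K$ at both ends of an interval of length
$\frac{\pi}{6}$, then $h<2K$ on this interval.
\item[(iii)] If $h(\psi)=\re(ae^{2i\psi})$ on a non-empty open interval,
then $\sup h\ge|a|$.
\end{itemize}
\end{lem}

\begin{proof}
For (i) take $\psi_1=\psi$, $\psi_2=\psi+\frac{\pi}{4}$ and let $\psi_3$
tend to $\psi+\frac{\pi}{2}$. In (ii) the inequality gives
$h\le K/\cos\frac{\pi}{6}$.

For (iii), the function $h_1:=h-\re(ae^{2i\psi})$ also satisfies
\eqref{three_points}, and it vanishes near some $\psi_0$. Choose two
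consecutive points among the three to be $\psi_0$ and a point close to it.
We get $h_1(\psi)\ge 0$ whenever $|\psi-\psi_0|<\frac{\pi}{2}$. On this
interval the supremum of $\re(ae^{2i\psi})$ is $|a|$.
\end{proof}

\subsection{Indicators}\label{section_indicators}

We use the notation of \S\ref{notation_A}--\S\ref{notation_Ch}. Let
$\Lambda$ be an irreducible Lagrangian cone with
$\Lambda\cap\{z=0\}=\{0\}$. Then the projection $p\colon\Lambda\to\C^n$ to
the coordinates $z$ is finite. Denote its degree by $d$, and put
$$
F:=\tfrac12\sum_i\xi_iz_i .
$$

Assume $\Ch(M)=\Lambda$, and let $r\ge 1$ be the length of $\gr M$ at the
generic point of $\Lambda$. Both $\gr M$ and $M$ are finite
$\C[z]$-modules of rank $N:=rd$. Hence $M$ is a vector bundle with a flat
connection on $\C^n$ \cite[thm.~1.4.10]{htt}. Let $\Sol$ be the space of
$A$-linear maps from $M$ to the entire functions on $\C^n$. It has
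dimension $N$, and evaluation at any point identifies it with the dual of
the fibre of $M$.

\begin{prop}\label{proposition_indicators}
There is a non-zero homogeneous polynomial $g\in\C[z]$, and for every
non-zero $u\in\Sol$ there is a continuous real function $h_u$ on
$\Omega:=\{g\ne 0\}$, such that for every $z\in\Omega$:
\begin{itemize}
\item[(i)] $p^{-1}(z)$ consists of $d$ points, and $h_u(z)=\re F(v)$ for
some $v\in p^{-1}(z)$;
\item[(ii)] for every real $c$, the set
$\{u\mid h_u(z)\le c\}\cup\{0\}$ is a subspace of $\Sol$ of dimension
$r\cdot\#\{v\in p^{-1}(z)\mid \re F(v)\le c\}$;
\item[(iii)] the function $\psi\mapsto h_u(e^{i\psi}z)$ satisfies
\eqref{three_points}.
\end{itemize}
\end{prop}

\begin{proof}
Choose $m_1,\ldots,m_J\in M$, of degrees $e_1,\ldots,e_J$, whose symbols
generate $\gr M$ over $\C[z]$. Number them so that the first $N$ symbols
are a basis over $\C(z)$. Choose a homogeneous $g\ne 0$ which multiplies
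$\gr M$ into the $\C[z]$-span of these $N$ symbols, and such that $p$ is
\'etale over $\Omega$. Then
\begin{equation}\label{relations}
g\,m_j=\sum_{a=1}^N c_{ja}m_a+\sum_{k=1}^J c'_{jk}m_k,
\qquad
\partial_im_j=\sum_{k=1}^J b_{ijk}m_k .
\end{equation}
Here $c_{ja}\in\C[z]$ is homogeneous of degree $\deg g+e_j-e_a$, while
$$
\deg c'_{jk}<\deg g+e_j-e_k
\quad\text{and}\quad
\deg b_{ijk}\le 1+e_j-e_k .
$$

For $u\in\Sol$ and $R>0$ set
$$
u_j^R(z):=R^{-e_j}\,u(m_j)(Rz),\qquad U^R:=(u_1^R,\ldots,u_N^R).
$$
All estimates below hold for large $R$, uniformly on compact subsets of
$\Omega$, and the error terms do not depend on $u$. The first relation in
\eqref{relations} gives
$$
g\,u_j^R=\sum_a c_{ja}u_a^R+\sum_k O(R^{-1})\,u_k^R ,
\quad\text{so}\quad
u_j^R=\sum_a\left(\frac{c_{ja}}{g}+O(R^{-1})\right)u_a^R .
$$
In particular $u\mapsto U^R(z)$ is injective, so it is an isomorphism
$\Sol\to\C^N$. The second relation now gives
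\begin{equation}\label{system}
\frac{\partial U^R}{\partial z_i}=R^2\big(B_i(z)+O(R^{-1})\big)U^R ,
\end{equation}
where $B_i(z)$ is the matrix of multiplication by $\xi_i$ on the fibre of
$\gr M$ at $z$.

Fix $z\in\Omega$ and put $\tau:=R^2$. Since
$R\,\partial_Ru_a^R=\sum_i z_i\,\partial u_a^R/\partial z_i-e_au_a^R$, we
obtain
$$
\frac{d}{d\tau}U^R(z)=
\left(\tfrac12\sum_i z_iB_i(z)+O(\tau^{-1/2})\right)U^R(z).
$$
Over $\Omega$ the module $\gr M$ is free and its support is \'etale. So the
eigenvalues of $\frac12\sum z_iB_i(z)$ are the numbers $F(v)$ for
$v\in p^{-1}(z)$, each repeated $r$ times. By Perron's theorem the limit
$$
h_u(z):=\lim_{R\to\infty}R^{-2}\log|U^R(z)|
$$
exists and satisfies (i) and (ii).

By \eqref{system} the functions $R^{-2}\log|U^R|$ are locally Lipschitz,
with constants independent of $R$. Thus $h_u$ is continuous and the
convergence is locally uniform. The circle $\{e^{i\psi}z\}$ lies in
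$\Omega$, so the entire function
$\lambda\mapsto\big(u(m_a)(\lambda z)\big)_{a\le N}$ is bounded by
$Ce^{C|\lambda|^2}$. Trigonometric convexity gives (iii).
\end{proof}

\subsection{Monomial cones}

Now we prove theorem \ref{theorem_monomial}.

\subsubsection{Case $n=2$ --- too many directions of decay}

\begin{proof}
Let $\delta>0$. The symplectic map
$z_1\mapsto z_1+\frac{\delta}{d-2}\xi_1$ takes $\Lambda_d$ to
$$
\Lambda_{d,\delta}:=
\Big\{\big(s^d+\delta t^d,\ st^{d-1},\ (d-2)t^d,\ d\,s^{d-1}t\big)\Big\},
$$
which meets $\{z=0\}$ only at the origin. It is enough to show that
$\Lambda_{d,\delta}$ is not characteristic for one value of $\delta$.

\paragraph{Values of $F$.}
Suppose $z_2\ne 0$ and put $w:=t/s$. The points of $p^{-1}(z)$ correspond
to the roots of
$$
\delta w^d-\frac{z_1}{z_2}w^{d-1}+1=0 .
$$
At such a point $s^d=z_2w^{1-d}$ and $t^d=z_2w$, so
$$
F=(d-1)z_2^2w^{2-d}+\tfrac12(d-2)\delta z_2^2w^2 .
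$$
Let $z$ range over the compact set $C:=\{|z_1|=1,\ 1\le|z_2|\le 2\}$ and
let $\delta\to 0$. Then $d-1$ of the roots tend uniformly to the solutions
of $w^{d-1}=z_2/z_1$. We call the corresponding values of $F$
\emph{small}. They tend to the vertices of the regular polygon
$$
P(z):=\big\{a\in\C\ \big|\ a^{d-1}=(d-1)^{d-1}z_1^{d-2}z_2^{d}\big\}.
$$
For the remaining root $\delta w$ tends to $z_1/z_2$. Denote the
corresponding value of $F$ by $F_\infty(z)$. Then
$\delta F_\infty(z)\to\frac12(d-2)z_1^2$ uniformly, and
$F_\infty(e^{i\psi}z)=e^{2i\psi}F_\infty(z)$.

For $1\le\rho\le 2$ consider the path
$$
\gamma_\rho(\varphi):=
e^{i\psi_0}\big(e^{id\varphi},\ \rho\,e^{-i(d-2)\varphi}\big).
$$
It comes from the Hamiltonian flow of the quadric
$d\,z_1\xi_1-(d-2)z_2\xi_2$, which contains $\Lambda_d$. The polygon $P$ is
constant along $\gamma_\rho$, and its vertices have arguments
$2\psi_0+\frac{2\pi k}{d-1}$. We fix $\psi_0\in(0,\frac{\pi}{6})$ so that
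no vertex is purely imaginary. Since $d-1\ge 4$, at least two vertices have
negative real part.

Put $K:=4d$. We fix $\delta$ so small that on $C$ the following hold.
\begin{itemize}
\item[(1)] All small values have modulus less than $K$, and
$|F_\infty|>2K$.
\item[(2)] $\re F_\infty>K$ where $\re z_1^2\ge\frac12$, and
$\re F_\infty<0$ where $\re z_1^2\le-\frac12$.
\item[(3)] At each point of each $\gamma_\rho$, no small value is purely
imaginary, and at least two of them have negative real part.
\end{itemize}

\paragraph{Choice of a solution.}
Suppose $\Ch(M)=\Lambda_{d,\delta}$ and apply proposition
\ref{proposition_indicators}. The complement of $\Omega$ is a finite union
of lines. So we can choose $\rho\in[1,2]$ such that the torus
$T:=\{|z_1|=1,\ |z_2|=\rho\}$ is contained in $\Omega$. Write
$\gamma:=\gamma_\rho$ and $z^0:=\gamma(0)$.

By (3), the solutions with $h_u(z^0)<0$ form, together with $0$, a subspace
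of dimension at least $2r$. By (1) and (2), those with $h_u(-z^0)\le K$
form a subspace of codimension $r$. We fix a non-zero $u$ in the
intersection.

\paragraph{Only small values occur.}
The set $T\cap\{\re z_1^2\ge\frac12\}$ consists of two annuli. One contains
$z^0$ and the other contains $-z^0$. On these annuli $h_u$ never takes the
value $K$, by (1) and (2). By continuity $h_u<K$ on both. Also $h_u<K$ on
$T\cap\{\re z_1^2\le-\frac12\}$, since there all values of $F$ have real
part less than $K$.

For $z\in T$, the remaining part of the circle $\{e^{i\psi}z\}$ consists of
four arcs of length $\frac{\pi}{6}$. Therefore $h_u<2K$ on the whole of
$T$, by lemma \ref{lemma_convex}(ii).

We claim that at every point of $T$ the function $h_u$ equals the real part
of a small value. The set where this fails is open in $T$, and on it
$h_u=\re F_\infty$. If it contained a point $z$, we would have
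$h_u(e^{i\psi}z)=\re\big(F_\infty(z)e^{2i\psi}\big)$ for all small $\psi$.
Lemma \ref{lemma_convex}(iii) would then give
$\sup_Th_u\ge|F_\infty(z)|>2K$, which is false.

\paragraph{Conclusion.}
By the claim and (3), the function $h_u$ does not vanish on $\gamma$. Hence
it is negative on $\gamma$. Now $d\equiv-(d-2)\equiv 1$ modulo $d-1$, so
$$
\gamma\left(\frac{2\pi j}{d-1}\right)=e^{2\pi ij/(d-1)}z^0
\quad\text{for all } j\in\Z .
$$
Thus $h(\psi):=h_u(e^{i\psi}z^0)$ is negative at all multiples of
$\frac{2\pi}{d-1}$. For $d=5$ this contradicts lemma \ref{lemma_convex}(i).
For $d>5$ we have $\frac{2\pi}{d-1}<\frac{\pi}{2}$, so $h$ is negative
everywhere by \eqref{three_points}, and we reach the same contradiction.
This proves (a).
\end{proof}

\subsubsection{Case $n\ge 3$ --- products}

\begin{proof}
Suppose $\Ch(M)=\Lambda_{d,\delta}\times\{\xi_3=\ldots=\xi_n=0\}$. As in
section \ref{section_indicators}, $M$ is a non-zero vector bundle on
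$\C^n$. So $M':=M/\sum_{i\ge 3}z_iM$ is a non-zero $A_2$-module. For the
quotient filtration, $\gr M'$ is a quotient of
$\gr M/\sum_{i\ge 3}z_i\gr M$. Hence it is finite over $\C[z_1,z_2]$ and is
killed by a power of the ideal of $\Lambda_{d,\delta}$. This contradicts
(a), and (b) is proved.
\end{proof}

\section{Cones over smooth Legendrian varieties}\label{section_smooth}

In this section $X$ is a smooth connected Legendrian variety and $\Lambda$
is its cone. We use the notation of \S\ref{notation_A}--\S\ref{notation_Ch}
and \S\ref{notation_S}.

\subsection{Half-canonical bundles}

A \emph{half-canonical bundle} on a complex manifold $Y$ is a holomorphic
vector bundle $\cE$ with $\C$-linear operators $D_\zeta$ on its local
sections. They depend $\C$-linearly on a local vector field $\zeta$, and
for every function $h$ they satisfy
\begin{equation}\label{half_canonical}
[D_\zeta,h]=\zeta(h),\qquad
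D_{h\zeta}=hD_\zeta+\tfrac12\zeta(h),\qquad
[D_\zeta,D_{\zeta'}]=D_{[\zeta,\zeta']} .
\end{equation}
These are the rules for the Lie derivative of half-forms. The following
lemma is standard.

\begin{lem}\label{lemma_S}
Half-canonical bundles on $Y$ are equivalent to flat bundles on
$K_Y^\times$ with monodromy $-1$ along the fibres. In particular, a
connected $Y$ satisfies \textup{(S)} if and only if it carries a non-zero
half-canonical bundle.
\end{lem}

\begin{proof}
Let $\mu$ be a local volume form. The rules \eqref{half_canonical} say
exactly that $\nabla^\mu_\zeta:=D_\zeta-\frac12\dv_\mu\zeta$ is a flat
connection. We have $\nabla^{h\mu}=\nabla^\mu-\frac12d\log h$. Write the
points of $K_Y^\times$ as $t\mu$ with $t\in\C^*$. Then the connections
$\nabla^\mu-\frac12d\log t$ on the pull back of $\cE$ glue together, and
their monodromy along the fibres is $-1$.

Conversely, add $\frac12d\log t$ to a flat connection with this monodromy.
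The result has trivial monodromy along the fibres, and its restriction to
the fibres does not depend on $\mu$. The sections which are horizontal
along the fibres form a bundle $\cE$ on $Y$, with flat connections
$\nabla^\mu$ related as above.
\end{proof}

\subsection{Necessity of (S)}

We replace an $A$-module by a $\cD$-module on the group $G$, where it can
be made regular. We use the following known result.

\begin{theo}\label{theorem_regular}
Let $\cM$ be a holonomic $\cD$-module on a smooth complex algebraic
variety. Then there is a holonomic $\cD$-module $\cN$ with the same
characteristic variety (for the order filtration), and a good filtration
on $\cN$, such that $\gr\cN$ is killed by the radical ideal of that
variety.
\end{theo}

\begin{proof}
By the Riemann--Hilbert correspondence \cite[ch.~7]{htt} there is a regular
holonomic $\cN$ with the same de Rham complex as $\cM$. This complex
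determines the characteristic variety \cite[thm.~11.3.3]{ks}. The
filtration is that of Kashiwara and Kawai
\cite[thm.~5.1.6, cor.~5.1.11]{kk}. We apply their result to a regular
extension of $\cN$ to a smooth compactification, where the filtration is
algebraic by GAGA.
\end{proof}

Let $U:=\{z=0\}\subset V$ and set
$$
Z:=\{(g,v)\in G\times\Lambda^\circ\mid v\in gU\}.
$$

\begin{lem}\label{lemma_Z}
Assume $n\ge 2$. Then $Z$ is smooth and connected, of dimension $\dim G$.
If $Z$ satisfies \textup{(S)}, then so does $\Lambda^\circ$.
\end{lem}

\begin{proof}
For $v\ne 0$ the map $g\mapsto g^{-1}v$ is a submersion onto
$V\setminus\{0\}$. So $Z$ is cut out transversally in
$G\times\Lambda^\circ$ by the $n$ functions $z_i(g^{-1}v)$. As $K_G$ is
trivial, $K_Z$ is the pull back of $K_{\Lambda^\circ}$.

The map $Z\to\Lambda^\circ$ is the restriction of a $G$-homogeneous bundle
over $V\setminus\{0\}$. Its fibre is itself a bundle over
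$U\setminus\{0\}$, whose fibre is the stabiliser of a vector. This
stabiliser is an extension of $\mathbf{Sp}_{2n-2}$ by a unipotent group.
Hence the fibres of $Z\to\Lambda^\circ$ are connected and simply connected,
and $\pi_1(K_Z^\times)\to\pi_1(K_{\Lambda^\circ}^\times)$ is an
isomorphism.
\end{proof}

\begin{prop}\label{proposition_necessary}
If $n\ge 2$ and $\Lambda=\Ch(M)$, then $\Lambda^\circ$ satisfies
\textup{(S)}.
\end{prop}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$. For $a\in\mathfrak g$ let
$q_a$ be the quadric with $[q_a^w,\ell]=a\cdot\ell$ for all $\ell\in V^*$.
Then $a\mapsto q_a^w$ is a homomorphism of Lie algebras, and the $q_a$ are
all the quadrics on $V$. Let $R_a$ be the right invariant vector field
given by $R_af(g)=\frac{d}{dt}f(e^{ta}g)|_{t=0}$.

\paragraph{A $\cD$-module on $G$.}
We make $\cO_G\otimes M$ a $\cD_G$-module by letting $R_a$ act as
$R_a\otimes 1-1\otimes q_a^w$. This action commutes with multiplication by
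the elements $g\cdot z_i$ of $\cO_G\otimes V^*$. So
$$
\cM:=(\cO_G\otimes M)\Big/\sum_i(g\cdot z_i)(\cO_G\otimes M)
$$
is a $\cD_G$-module.

Filter $\cM$ by the images $\cM_k$ of $\cO_G\otimes M_k$. The associated
graded module is a quotient of $\cO_G\otimes\gr M$ and is killed by the
$g\cdot z_i$. The field $R_a$ raises the filtration by $2$, and it acts on
the graded module as $-q_a$. The ring $\C[V]$ is finite over the subring
generated by the quadrics. Therefore $(\cM_{2k})_k$ is a good filtration,
and the characteristic variety of $\cM$ lies in the union of the zero
section and the image $L$ of the map
$$
Z\longrightarrow T^*G=G\times\mathfrak g^*,\qquad
(g,v)\longmapsto\big(g,\ a\mapsto-q_a(v)\big).
$$
The second component is a Veronese map. So $L\simeq Z/\pm 1$ is smooth,
irreducible and closed in the complement of the zero section, and $Z\to L$
is \'etale. Since $\dim L=\dim G$, the module $\cM$ is holonomic.

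\paragraph{The variety $L$ occurs.}
Suppose $L$ is not a component of the characteristic variety of $\cM$. All
components have dimension at least $\dim G$, so $\cM$ is a vector bundle
with a flat connection. The fibres of $Z\to G$ are stable under $\C^*$, so
this map is not dominant, and $gU\cap\Lambda=\{0\}$ for general $g$. For
such $g$ the fibre $M/\sum(g\cdot z_i)M$ of $\cM$ is non-zero, as in
section \ref{section_indicators}. So $\cM$ has positive rank.

Restrict $\cM$ to the subgroup $\C^*\subset G$ whose generator $a$ has
$q_a^w=z_1\partial_1+\frac12$. This subgroup rescales $z_1$ and fixes the
other $z_i$. So the restriction is the trivial bundle with fibre
$M/\sum z_iM$, and $q_a^w$ acts on this fibre as $\frac12$. The monodromy
is therefore $-1$. This is impossible, because $G$ is simply connected.
Hence $L$ is a component, and in particular it is Lagrangian.

\paragraph{Action of the equations.}
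Let $\cN$ be as in theorem \ref{theorem_regular}, and let
$I\subset\cO(T^*G)$ be the radical ideal of its characteristic variety.
Denote by $P^*$ the adjoint of an operator $P$ with respect to an invariant
volume form on $G$. Each homogeneous $f\in\cO(T^*G)$ of degree $m$ is the
symbol of an operator $P_f$ with $P_f^*=(-1)^mP_f$. This operator is unique
modulo operators of order at most $m-2$.

If $f\in I$, then $P_f$ raises the filtration of $\cN$ by at most $m-1$. So
it induces a well defined operator $D_f$ of degree $m-1$ on $\gr\cN$. For
homogeneous $f$ and $h$ we may take
$$
P_{\{f,h\}}=[P_f,P_h],\qquad P_{hf}=P_hP_f+\tfrac12[P_f,P_h].
$$
Consequently, for $f,f'\in I$ and arbitrary $h$,
$$
[D_f,h]=\{f,h\},\qquad D_{hf}=hD_f+\tfrac12\{f,h\},\qquad
[D_f,D_{f'}]=D_{\{f,f'\}} .
$$
In particular $D_f=0$ for $f\in I^2$.

Away from the zero section, $\gr\cN$ is a non-zero coherent sheaf on $L$,
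and $f\mapsto H_f$ identifies $I/I^2$ with the tangent sheaf of $L$. The
identities above become \eqref{half_canonical}. The sheaf locally carries a
connection, so it is locally free. Thus $L$ has a non-zero half-canonical
bundle, and so does its \'etale cover $Z$. We conclude by lemmas
\ref{lemma_S} and \ref{lemma_Z}.
\end{proof}

\subsection{Sufficiency of (S)}

The local construction below is the classical WKB method, and the gluing is
a homogeneous version of the one in \cite{ds} and \cite{bgkp}. We give the
details, because we need the result for the algebra $A$ itself.

Assume (S), and let $\cE$ be the half-canonical bundle on $\Lambda^\circ$
given by an irreducible representation. Let $\Eu$ be the Euler vector
field. The flow of $D_{\Eu}$ in time $2\pi i$ is an automorphism of the
half-canonical bundle $\cE$, hence a scalar. So for some $\kappa\in\C$ the
operator $D_{\Eu}-\kappa$ integrates to an action of $\C^*$. Then $\cE$ is
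the pull back of a vector bundle $E$ on $X$, and the sections of weight $k$
form the sheaf $E(k)$. We work in the analytic topology of $X$.

Let $\mathcal P$ be the sheaf of formal sums $\sum_{j\le m}P_j$, where
$P_j$ is a differential operator on $\cE$ of weight $j$. It acts on the
sheaf $\widehat E$ of formal sums $\sum_{j\le k}s_j$ with $s_j\in E(j)$.
Let $\Gamma\subset\mathcal P$ be the sheaf of groups consisting of the sums
$1+P_{-2}+P_{-4}+\ldots$. By a \emph{realisation} over an open set
$W\subset X$ we mean an algebra homomorphism
$\sigma\colon A\to\mathcal P(W)$ such that:
\begin{itemize}
\item[(R1)] for $\ell\in V^*$, the operator $\sigma(\ell)$ is the
multiplication by $\ell$ plus terms of weights $-1,-3,\ldots$;
\item[(R2)] for every form $f$ of degree $m$ vanishing on $\Lambda$, the
operator $\sigma(f^w)$ is $D_{H_f}$ plus terms of weights less than $m-2$.
\end{itemize}
These conditions do not involve coordinates, and they are preserved by
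conjugation by $\Gamma(W)$.

We call $W$ a \emph{chart} if, for some choice of linear symplectic
coordinates, $z_1,\ldots,z_n$ are local coordinates at all points of
$\Lambda^\circ$ over $W$. Charts cover $X$. On a chart we put
$\nabla_i:=D_{\partial/\partial z_i}$. These operators commute and have
weight $-1$.

\begin{lem}\label{lemma_realisations}
Let $W$ be a chart.
\begin{itemize}
\item[(i)] The formulas $\sigma(z_i)=z_i$ and
$\sigma(\partial_i)=\xi_i+\nabla_i$ define a realisation over $W$.
\item[(ii)] Every realisation $\sigma'$ over $W$ is conjugate to $\sigma$
by a unique element of $\Gamma(W)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\Lambda$ is Lagrangian,
$\partial\xi_i/\partial z_k=\partial\xi_k/\partial z_i$ on it. So the
relations of $A$ hold. For a form $f$ of degree $m$ put
$\zeta_f:=\sum_if_{\xi_i}|_\Lambda\,\partial/\partial z_i$. We claim that
\begin{equation}\label{transport}
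\sigma(f^w)=f|_\Lambda+D_{\zeta_f}+(\text{terms of weights less than } m-2).
\end{equation}
It is enough to check this for $f=\ell^m$. The term of weight $m-2$ in
$(\ell+D_{\zeta_\ell})^m$ is
$$
m\ell^{m-1}D_{\zeta_\ell}+\binom m2\ell^{m-2}\zeta_\ell(\ell),
$$
and by \eqref{half_canonical} this is $D_{\zeta_f}$. If $f$ vanishes on
$\Lambda$, then $H_f$ is tangent to $\Lambda$ and equals $\zeta_f$ there.
This proves (i).

\medskip

For (ii) we first arrange that $\sigma'(z_i)=z_i$. Suppose
$\sigma'(z_i)=z_i+c_i+\ldots$, where the $c_i$ have weight $1-2j$ with
$j\ge 1$, and the dots stand for lower weights. The $\sigma'(z_i)$ commute,
so $[c_i,z_k]=[c_k,z_i]$. Write differential operators as polynomials in
$\nabla_1,\ldots,\nabla_n$ with coefficients in $\End\cE$ on the left. Then
$[\,\cdot\,,z_i]$ is the derivative with respect to $\nabla_i$. By the
polynomial Poincar\'e lemma there is $P$ of weight $-2j$ with
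$[P,z_i]=c_i$ for all $i$. Conjugation by $1-P$ removes the $c_i$. We
repeat this for $j=1,2,\ldots$, and the product of the conjugating elements
converges in $\Gamma(W)$.

Now $\sigma'(\partial_i)-\xi_i-\nabla_i$ commutes with all the $z_k$. So it
is a sum $\sum_{j\ge 1}\beta_i^{(j)}$ of endomorphisms of $\cE$, of weights
$1-2j$. As in \eqref{transport}, the term of weight $m-2$ in
$\sigma'(f^w)$ is $D_{\zeta_f}+\sum_if_{\xi_i}\beta_i^{(1)}$. The fields
$H_f$ with $f|_\Lambda=0$ span the tangent spaces of $\Lambda^\circ$.
Hence (R2) gives $\beta_i^{(1)}=0$.

Let $j\ge 2$ be the first index for which
$\beta:=\sum_i\beta_i^{(j)}dz_i$ is non-zero. The commutators with the
$D_\zeta$ define a flat connection $\nabla$ on $\End\cE$. The part of
weight $-2j$ in $[\sigma'(\partial_i),\sigma'(\partial_k)]=0$ says that
$\nabla\beta=0$. The form $\beta$ has weight $2-2j\ne 0$. So by Cartan's
formula $\beta=\nabla\eta$, where $\eta:=\beta(\Eu)/(2-2j)$. Conjugation by
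$1+\eta$ fixes the $z_i$ and removes $\beta$. Repeating this we reach
$\sigma$.

Finally, an element of $\Gamma(W)$ commuting with $\sigma(A)$ commutes with
the $z_i$, so its terms are endomorphisms of $\cE$. It then commutes with
the $\nabla_i$, so these terms are horizontal. A non-zero horizontal
endomorphism has weight $0$. Hence the element is $1$, which gives the
uniqueness.
\end{proof}

\begin{prop}\label{proposition_sufficient}
If $\dim X\ge 2$ and $\Lambda^\circ$ satisfies \textup{(S)}, then $\Lambda$
is characteristic.
\end{prop}

\begin{proof}
On each chart $\widehat E$ is a sheaf of filtered $A$-modules. By lemma
\ref{lemma_realisations}(ii) these structures are related on the overlaps
by sections of $\Gamma$, and by the uniqueness these sections form a
cocycle. We obtain a sheaf of filtered $A$-modules
$\mathcal F=\bigcup\mathcal F_k$ on $X$ with
$$
\mathcal F_k/\mathcal F_{k-1}=E(k),\qquad
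\mathcal F_k=\varprojlim_{j\to-\infty}\mathcal F_k/\mathcal F_j .
$$
Put $M_k:=H^0(X,\mathcal F_k)$ and $M:=\bigcup M_k$.

The bundle $E$ is algebraic by GAGA. The module $\gr M$ is a
$\C[V]$-submodule of $\bigoplus_kH^0(X,E(k))$, which is finitely generated
and supported on $\Lambda$. The filtration is separated, so $M_k=0$ for
$k\ll 0$. Hence $M$ is finitely generated and $\Ch(M)\subset\Lambda$. By
\S\ref{notation_Ch} it remains to see that $M\ne 0$.

Since $\dim X\ge 2$, Serre vanishing and Serre duality show that
$$
b:=\sum_{j\in\Z}\dim H^1(X,E(j))
$$
is finite. For all $j<k$ we have
$\dim H^1(X,\mathcal F_{k-1}/\mathcal F_j)\le b$. So the image of
$$
H^0(X,\mathcal F_k/\mathcal F_j)\longrightarrow H^0(X,E(k))
$$
has codimension at most $b$. These spaces are finite dimensional, so the
same bound holds for the image of their inverse limit $M_k$. For large $k$
we have $\dim H^0(X,E(k))>b$, and then $M_k\ne 0$.
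\end{proof}

Propositions \ref{proposition_necessary} and \ref{proposition_sufficient}
together prove theorem \ref{theorem_criterion}.

\subsection{Simply connected varieties}

We finish with the proof of corollary \ref{corollary_examples}.

\begin{proof}
The bundle $K_{\Lambda^\circ}$ is the pull back of $K_X$. So
$K_{\Lambda^\circ}^\times$ is a principal $(\C^*)^2$-bundle over $X$. If
$X$ is simply connected, then $\pi_2(X)=H_2(X,\Z)$, and up to the signs of
the generators
\begin{equation}\label{fundamental_group}
\pi_1(K_{\Lambda^\circ}^\times)=
\Z^2\big/\{(\deg\beta,\ K_X\cdot\beta)\mid\beta\in H_2(X,\Z)\}.
\end{equation}
The loop in a fibre over $\Lambda^\circ$ is the class of $(0,1)$. This
group is abelian, so (S) holds if and only if the order of $(0,1)$ is even
or infinite. This is the condition in (a).

A Fano manifold is simply connected. If its Picard number is $1$, then all
classes of degree $0$ are torsion. So (b) follows from (a).

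In (c) the classes of degree $0$ are generated by the difference $\beta$ of
the classes of lines in the two factors, and $K_X\cdot\beta=\pm(m-2)$.

For (d) we use the main theorem of \cite{hyperplane}: a general hyperplane
section of a smooth irreducible Legendrian variety has a Legendrian
embedding, given by a subsystem of $|\cO(1)|$. Start with
$\PP^1\times Q^m$, where $m$ is odd and $m\ge n$. Apply this theorem
repeatedly, until we reach a smooth Legendrian variety $X$ of dimension
$n-1\ge 2$. By the Lefschetz theorem $X$ is simply connected, and the class
$\beta$ above lifts to $H_2(X,\Z)$. By adjunction, $K_X$ differs from the
restriction of $K_{\PP^1\times Q^m}$ by a multiple of the hyperplane class.
So $K_X$ is odd on this lift, and we apply (a).
\end{proof}

\begin{rem}\label{remark_curves}
Formula \eqref{fundamental_group} also holds for the cone $\Lambda_d$. It
gives the group $\Z^2/\Z(d,-2)$, in which $(0,1)$ has infinite order. So
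$\Lambda_d^\circ$ satisfies (S), and the sheaf $\mathcal F$ exists on the
monomial curve. Theorem \ref{theorem_monomial} shows that for $d\ge 5$ it
has no non-zero global sections.
\end{rem}

\end{document}
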